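\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\tri}{\int_{\triangle}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}

\title{Power corrections to DVCS beyond the kinematic approximation:\\
three-parton correlations to all powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the tree-level light-cone expansion of two electromagnetic currents in
off-forward kinematics to all powers, including every operator with up to three
partons. The two Ward identities are solved in closed form, and the expansion is
shown to terminate: only operators of twist two, three and four and their total
derivatives contribute. For a scalar target we derive DVCS helicity amplitudes
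that are exact in $t/Q^2$ and $m^2/Q^2$ and contain all quark-antiquark-gluon
correlations. They depend on four generalized parton distributions. At every
power the coefficient functions are finite for a real photon and have at most
simple poles, up to logarithms, at the cross-over point. The known kinematic
corrections are recovered as a special case.
\end{abstract}

\section{Introduction}

Deeply virtual Compton scattering (DVCS) is the principal source of information on
generalized parton distributions (GPDs)~\cite{Muller,Ji,Rad}, and through them on
the spatial structure of hadrons and nuclei. A good resolution requires sizable
momentum transfers $t$, while the available photon virtualities $Q^2$ are moderate.
Corrections suppressed by powers of $1/Q$ must therefore be under control; see
Refs.~\cite{Review1,Review2} for recent reviews.

The best understood corrections are the kinematic ones, which come from total
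derivatives of the twist-two operators. They were isolated at twist four in
Refs.~\cite{BM,BMP,BMMP}. Braun, Ji and Manashov then used conformal symmetry to
find the contributions of all such descendants to the operator product expansion
(OPE)~\cite{BJM20}. They rewrote the result in terms of light-ray operators and
calculated the helicity amplitudes to $1/Q^4$ accuracy, first for a scalar
target~\cite{BJM22} and later for the nucleon~\cite{BJM25}. Kinematic corrections
have since been applied to coherent scattering on helium~\cite{He} and to lattice
observables~\cite{BJiang}.

All these calculations discard the genuine quark-gluon correlations. To our
knowledge, such correlations have been included in the helicity amplitudes only at
order $1/Q$~\cite{APT,PPSS,BelM}. Power counting suggests that each further order
brings new three-parton distributions, so that operators up to twist six would be
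needed to match the accuracy of Ref.~\cite{BJM22}.

In this work we remove the kinematic approximation and show that no such
proliferation occurs. We stay at tree level and keep all quark-antiquark and
quark-antiquark-gluon operators, with any number of derivatives. The results are
as follows.
\begin{enumerate}
\item For an arbitrary target, the OPE is an explicit functional of operators of
twist at most four, Eq.~\eqref{result}. It is exactly gauge invariant and
translation invariant.
\item For a scalar target, the three series
\begin{equation}
\cA^{++}\sim 1+\frac1{Q^2}+\frac1{Q^4}+\dots,\quad
\cA^{0+}\sim\frac1Q+\frac1{Q^3}+\dots,\quad
\cA^{-+}\sim\frac1{Q^2}+\frac1{Q^4}+\dots
\end{equation}
are summed in closed form, Eq.~\eqref{amp}. Besides the leading-twist GPD they
contain one twist-three and two twist-four distributions. No new function appears
after order $1/Q^2$.
\item The infrared finiteness of the coefficient functions, found in
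Ref.~\cite{BJM22} for kinematic corrections, extends to all three-parton
contributions at every power.
\end{enumerate}

Our starting point is the background field technique of Balitsky and
Braun~\cite{BB}. The idea that current conservation ties together operators of
different twist is familiar from the twist-three calculations~\cite{APT,BelM,RW}.
The new element is a solution of these constraints to all twists. Conformal
symmetry is not needed.

Section~2 contains the operator result. In Section~3 we derive the helicity
amplitudes, discuss the real photon limit and separate the kinematic from the
dynamical contributions. Section~4 is a summary. Technical steps and a comparison
with Ref.~\cite{BJM22} are collected in the Appendices.

\section{Light-ray operator product expansion}

\subsection{Three-parton approximation}

Consider one massless flavor with unit charge; the sum over flavors with weights
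$e_q^2$ is implied. We write
\begin{equation}
\mathrm T\{j^\mu(x)j^\nu(0)\}=\frac1{i\pi^2}\,W^{\mu\nu}(x),
\end{equation}
with $x^2\to x^2-i0$ in all denominators. Two kinds of terms are omitted
throughout. The first are \emph{regular} terms, whose coefficients are polynomials
in $x$; they do not contribute at large momenta. The second are operators with at
least two gluon field strengths or at least four quark fields. This set is closed
under differentiation and, by the equations of motion, includes all terms with
$D^\mu G_{\mu\nu}$. Its omission defines the \emph{three-parton approximation}.

We use $D_\mu=\partial_\mu-igA_\mu$ and the Fock--Schwinger gauge,
$A_\mu(x)=\int_0^1du\,u\,x^\alpha G_{\alpha\mu}(ux)$. In other gauges straight
Wilson lines are to be inserted. The quark propagator is~\cite{BB}
\begin{equation}\label{prop}
S(x,0)=\frac{i}{2\pi^2}\Big[\frac{\slashed x}{x^4}-\frac{\mathbb G}{x^2}\Big],
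\qquad
\mathbb G=\frac g8\int_0^1\!du\,\big[\bar u\,\slashed x\,\Sigma(ux)
+u\,\Sigma(ux)\,\slashed x\big],
\end{equation}
where $\Sigma=\sigma^{\alpha\beta}G_{\alpha\beta}$ and $\bar u=1-u$. In our
approximation this expression is \emph{exact}: there are no terms
$x^{2n}\ln x^2$. A short proof is given in Appendix~A. Hence
\begin{equation}\label{W}
W^{\mu\nu}=\frac1{x^4}\Big[g^{\mu\nu}(xO)-x^\mu O^\nu-O^\mu x^\nu+E^{\mu\nu}\Big]
+\frac{K^{\mu\nu}}{x^2},
\end{equation}
where
\begin{align}
O^\mu&=\tfrac12\big[\bar q(x)\gamma^\mu q(0)-\bar q(0)\gamma^\mu q(x)\big],
\notag\\
E^{\mu\nu}&=-\tfrac12x_\rho\big[\bar q(x)\gamma^{\mu\rho\nu}q(0)
+\bar q(0)\gamma^{\mu\rho\nu}q(x)\big],
\notag\\
K^{\mu\nu}&=\tfrac12\,\bar q(x)\gamma^\mu\,\mathbb G\,\gamma^\nu q(0)
+(x\leftrightarrow0,\ \mu\leftrightarrow\nu),
\end{align}
and $\gamma^{\mu\rho\nu}$ is the antisymmetrized product. The bilocal operators are
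understood as Taylor series in $x$. All homogeneous components of $W$ have degree
$n\ge-3$. The singular terms in \eqref{W} contain operators of twist five and six,
and our task is to eliminate them.

We denote the total derivative of an operator by $i\Delta_\mu$; in matrix elements
$\Delta=p'-p$. Let
\begin{equation}
\nabla_\mu=\partial_\mu-i\Delta_\mu,\qquad N=x\cdot\partial,\qquad N'=x\cdot\nabla .
\end{equation}
Current conservation and crossing symmetry read
\begin{equation}\label{ward}
\partial_\mu W^{\mu\nu}=0,\qquad\nabla_\nu W^{\mu\nu}=0,\qquad
W^{\mu\nu}(x)=e^{i\Delta x}\,W^{\nu\mu}(-x).
\end{equation}
For any function $\psi(x)$ we use the notation
\begin{equation}\label{uv}
\psi(u,v)=e^{iv\Delta x}\,\psi\big((u-v)x\big),\qquad
\tri\psi=\int_0^1\!du\int_0^u\!dv\,\psi(u,v).
\end{equation}
Thus $\psi(u,v)$ is the same object with its end points moved to $ux$ and $vx$. A
weight that depends on $u$ and $v$ is written explicitly under the integral.

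\subsection{Solution of the Ward identities}\label{sec:ward}

Call a tensor \emph{radial} if it has the form $x^\mu A^\nu+B^\mu x^\nu$, and let
$\simeq$ denote equality up to radial and regular terms. We will show that the
radial terms in $W$ are fixed by the remaining ones.

For an arbitrary tensor $\Theta^{\mu\nu}(x)$ define
\begin{equation}\label{WTheta}
\mathbb W^{\mu\nu}[\Theta]=\partial_\rho\nabla_\sigma\Big(
x^\rho x^\sigma\Theta^{\mu\nu}-x^\mu x^\sigma\Theta^{\rho\nu}
-x^\rho x^\nu\Theta^{\mu\sigma}+x^\mu x^\nu\Theta^{\rho\sigma}\Big).
\end{equation}
The expression in parentheses is antisymmetric in $\rho,\mu$ and in $\sigma,\nu$,
so $\mathbb W[\Theta]$ obeys both Ward identities. It vanishes if $\Theta$ is
radial. Carrying out the derivatives, one finds
\begin{align}\label{Wexpl}
\mathbb W^{\mu\nu}[\Theta]={}&(3+N)(4+N')\Theta^{\mu\nu}-\Theta^{\mu\nu}+\Theta^{\nu\mu}
+x^\mu\big[\nabla_\sigma\Theta^{\nu\sigma}-\partial_\rho(4+N')\Theta^{\rho\nu}\big]
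\notag\\
&+x^\nu\big[\partial_\rho(\Theta^{\rho\mu}-\Theta^{\mu\rho})
-(4+N)\nabla_\sigma\Theta^{\mu\sigma}\big]
+x^\mu x^\nu\partial_\rho\nabla_\sigma\Theta^{\rho\sigma}.
\end{align}

Choose any crossing-symmetric $\widehat W\simeq W$ with components of degree
$n\ge-3$. Let $\widehat W_S$ and $\widehat W_A$ be its symmetric and antisymmetric
parts. By \eqref{Wexpl}, $\mathbb W[\Theta]\simeq W$ provided that
\begin{equation}\label{ode}
(3+N)(4+N')\,\Theta_S=\widehat W_S,\qquad
\big[(3+N)(4+N')-2\big]\Theta_A=\widehat W_A .
\end{equation}
These equations only involve derivatives along the line that joins the currents.
They are solved by (Appendix~B)
\begin{equation}\label{Theta}
\Theta^{\mu\nu}=\tri\Big[(u-v)^2\,\widehat W_S^{\mu\nu}(u,v)
+(u-v)(u-v+2\bar uv)\,\widehat W_A^{\mu\nu}(u,v)\Big].
\end{equation}
The local axial current, which has degree $-3$, gives a double pole at $u=v$. The
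integral is then understood as its finite part. The weights are invariant under
$(u,v)\to(\bar v,\bar u)$, so $\Theta$ is crossing symmetric.

It remains to show that $Z=W-\mathbb W[\Theta]$ is regular. By construction $Z$
satisfies \eqref{ward} and $Z\simeq0$. Suppose that it is not regular, and let $Z_n$
be its singular homogeneous component of lowest degree, $n\ge-3$. Every factor of
$\Delta$ in \eqref{ward} raises the degree. Therefore $Z_n$ satisfies \eqref{ward}
with $\Delta=0$, and in particular $Z_n^{\nu\mu}=(-1)^nZ_n^{\mu\nu}$.

Now evaluate $\mathbb W[Z_n]$ at $\Delta=0$ in two ways. It vanishes because $Z_n$
is radial. On the other hand, all divergences in \eqref{Wexpl} are zero, so that
\begin{equation}
0=\big[(n+3)(n+4)-1+(-1)^n\big]Z_n
\end{equation}
up to regular terms. The prefactor is $(n+3)(n+4)$ for even $n$ and $(n+2)(n+5)$
for odd $n$. It does not vanish for any $n\ge-3$, which is a contradiction. Thus
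$W=\mathbb W[\Theta]$.

\subsection{Twist expansion}\label{sec:twist}

Expand \eqref{W} about the midpoint $x/2$ in local operators that belong to
irreducible Lorentz representations $(j,\bar\jmath)$. An operator $\mathbb O$ of
dimension $d_{\mathbb O}$ has twist $d_{\mathbb O}-J$, where $J=j+\bar\jmath$.
Since there are no logarithms, its contribution is a sum of terms
\begin{equation}
(x^2)^n\,C_k^{\mu\nu}(x),\qquad k+2n=d_{\mathbb O}-6 .
\end{equation}
Here $C_k$ is a Lorentz covariant, linear in $\mathbb O$, whose components are
harmonic polynomials of degree $k$. Such covariants correspond to the occurrences
of $(j,\bar\jmath)$ in
\begin{equation}
\big(\tfrac k2,\tfrac k2\big)\otimes\big[(0,0)\oplus(1,0)\oplus(0,1)\oplus(1,1)\big],
\end{equation}
so that $k\le J+2$.

Let the twist be at least five, $k+2n\ge J-1$, and let the term be singular, $n<0$.
Then $n=-1$, and only two cases are possible.
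\begin{itemize}
\item $k=J+2$. This requires $j=\bar\jmath$. The only covariant is the harmonic
part of $x^\mu x^\nu\,x_{\mu_1}\!\cdots x_{\mu_J}\mathbb O^{\mu_1\ldots\mu_J}$.
\item $k=J+1$. This requires $|j-\bar\jmath|=1$. There are two covariants, the
harmonic parts of $x^\mu Y^\nu$ and $Y^\mu x^\nu$, where $Y$ is the vector covariant
of degree $J$.
\end{itemize}
A polynomial differs from its harmonic part by a multiple of $x^2$, which is
regular after division by $x^2$. Hence every contribution of an operator of twist
five or higher is radial, up to regular terms, and can be left out of
$\widehat W$.

\subsection{Result}

In the three-parton approximation we obtain, to all powers,
\begin{equation}\label{result}
\mathrm T\{j^\mu(x)j^\nu(0)\}=\frac1{i\pi^2}\,\mathbb W^{\mu\nu}[\Theta],\qquad
\widehat W^{\mu\nu}=\bigg[\frac{g^{\mu\nu}(xO)+E^{\mu\nu}}{x^4}
+\frac{K^{\mu\nu}}{x^2}\bigg]_{\text{twist}\,\le\,4},
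\end{equation}
with $\mathbb W$ and $\Theta$ given by \eqref{WTheta} and \eqref{Theta}. The twist
projection need not be carried out, because \eqref{WTheta} removes the other terms
automatically. Operators of higher twist thus enter only as total derivatives of
operators of twist two, three and four.

Let the photon at $x$ have outgoing momentum $q'$ and polarization $\varepsilon'$,
and let the other one have incoming momentum $q=q'+\Delta$ and polarization
$\varepsilon$. Integration by parts gives the Compton amplitude as
\begin{equation}
-\frac1{\pi^2}\int d^4x\,e^{iq'x}\,
\big[(q'x)\varepsilon'_\mu-(\varepsilon'x)q'_\mu\big]
\big[(qx)\varepsilon_\nu-(\varepsilon x)q_\nu\big]\,
\langle p'|\Theta^{\mu\nu}(x)|p\rangle .
\end{equation}
Both photons enter through their field strengths. This representation holds for
any target. For $q'^2\to0$ it is better to have the radial terms in explicit form,
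and we derive them next for spin zero.

\section{Helicity amplitudes}

\subsection{Kinematics and notations}

We follow Refs.~\cite{BMP,BJM22}, except that the first index refers to the final
photon. Let $P=\frac12(p+p')$, $t=\Delta^2$, $q^2=-Q^2$ and $q'^2=0$. Then
\begin{equation}
(qq')=-\tfrac12(Q^2+t),\qquad \xi=-\frac{(\Delta q')}{2(Pq')},\qquad
P^2=m^2-\frac t4,\qquad P\cdot\Delta=0 .
\end{equation}
The projector on the plane orthogonal to $q$ and $q'$ is $g_\perp$. We set
$P_\perp=g_\perp P$ and denote by $\widetilde P_\perp$ the same vector rotated by
$90^\circ$. One has $P_\perp^2=-|P_\perp|^2=P^2+t/(4\xi^2)$. The invariant
amplitudes are defined by
\begin{align}
\cA^{\mu\nu}&=\frac1{\pi^2}\int d^4x\,e^{iq'x}\langle p'|W^{\mu\nu}(x)|p\rangle
\notag\\
&=-g_\perp^{\mu\nu}\cA_0+\frac{P_\perp^\mu}Q\Big(q^\nu-q'^\nu\frac{q^2}{(qq')}\Big)\cA_1
+\frac12\big(P_\perp^\mu P_\perp^\nu-\widetilde P_\perp^\mu\widetilde P_\perp^\nu\big)\cA_2
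+q'^\mu(\ldots).
\end{align}
The helicity amplitudes are $\cA^{\pm\pm}=\cA_0$,
$\cA^{0\pm}=-|P_\perp|\cA_1/\sqrt2$ and $\cA^{\pm\mp}=|P_\perp|^2\cA_2/2$.

For a function $\psi$ of the two variables $(xP)$ and $(x\Delta)$ we use the usual
double distribution representation~\cite{Muller,Rad}, with support
$|\beta|+|\alpha|\le1$:
\begin{equation}\label{DD}
\psi=i\iint d\beta\,d\alpha\,\widetilde\psi\,e^{-i\ell x},\qquad
\ell=-\beta P-\Big(\bar F+\frac\beta{2\xi}\Big)\Delta,\qquad
F=\frac12\Big(\frac\beta\xi+\alpha+1\Big),
\end{equation}
where $\bar F=1-F$. For a kernel $\mathcal K(\beta,F)$ we write
$\langle\psi\,\mathcal K\rangle=\iint d\beta\,d\alpha\,\widetilde\psi\,\mathcal K$.
The GPD associated with $\psi$ and its convolution with a function $T(F)$ are
\begin{equation}
G_\psi(y,\xi,t)=\iint d\beta\,d\alpha\,\delta(y-\beta-\xi\alpha)\,\widetilde\psi,\qquad
T*G_\psi=\int_{-1}^1\!dy\,T\Big(\frac{y+\xi}{2\xi}+i0\Big)G_\psi .
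\end{equation}
Since $\xi^2\partial_\xi F=-\beta/2$, factors of $\beta$ turn into derivatives with
respect to $\xi$, as in Ref.~\cite{BJM22}:
\begin{equation}\label{Dxi}
\big\langle\psi\,(\beta\partial_F)^nT\big\rangle=(-2D_\xi)^n\,(T*G_\psi),\qquad
D_\xi=\xi^2\partial_\xi .
\end{equation}

\subsection{Matrix elements}\label{sec:me}

By Lorentz invariance and parity, the matrix element of \eqref{W} has the form
\begin{align}\label{ansatz}
\langle p'|W^{\mu\nu}|p\rangle={}&\frac1{x^4}\Big[g^{\mu\nu}f-x^\mu V^\nu-V'^\mu x^\nu
-2x^\mu x^\nu h\Big]
\notag\\
&+\frac1{x^2}\Big[g^{\mu\nu}c+w^{\mu\nu}+x^\mu R^\nu+R'^\mu x^\nu+x^\mu x^\nu d\Big].
\end{align}
All coefficients depend on $x$ through $(xP)$ and $(x\Delta)$ only. The vectors
$V,V',R,R'$ and the tensor $w$ lie in the plane spanned by $P$ and $\Delta$. Their
components are written as $V=V_PP+V_\Delta\Delta$, and so on. It is convenient to
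introduce
\begin{equation}
B^{\mu\nu}=P^\mu\Delta^\nu-\Delta^\mu P^\nu,\qquad
e^\nu=x_\mu B^{\mu\nu}=(xP)\Delta^\nu-(x\Delta)P^\nu .
\end{equation}

\paragraph{Nonperturbative input.}
The function $f$ is the matrix element of $(xO)$ on the light cone. It is the
leading-twist input: $\widetilde f=2\Phi$ in the notation of Ref.~\cite{BJM22}, and
$G_f=2\,\partial_yH$.

The three-parton operator defines a scalar $c_K$ and an in-plane tensor $w_G$,
\begin{equation}
\langle p'|K^{\mu\nu}|p\rangle=g^{\mu\nu}c_K+w_G^{\mu\nu}+\text{radial}+O(x^2).
\end{equation}
Because $\slashed x\,\mathbb G\,\slashed x$ is proportional to $x^2$, one has
$x\cdot w_G\cdot x=0$. An in-plane vector orthogonal to $x$ is a multiple of $e$,
so that
\begin{equation}\label{aa}
x_\mu w_G^{\mu\nu}=a\,e^\nu,\qquad w_G^{\mu\nu}x_\nu=-a'e^\mu,\qquad
\omega\equiv w_{G,PP}.
\end{equation}
The functions $a,a'$ are of twist three and $\omega$ is of twist four. Crossing
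gives $a'(x)=-e^{i\Delta x}a(-x)$, that is, $G_{a'}(y)=-G_a(-y)$. Restricting
\eqref{aa} to the ray $x\propto q'$, we find the GPDs of the other components of
$w_G$:
\begin{equation}\label{comp}
G_{P\Delta}=G_{a'}+\frac{G_\omega}{2\xi},\qquad
G_{\Delta P}=-G_a+\frac{G_\omega}{2\xi},\qquad
G_{\Delta\Delta}=\frac{G_{a'}-G_a}{2\xi}+\frac{G_\omega}{4\xi^2}.
\end{equation}

The $O(x^2)$ term of $(xO)$ also contributes to $c$. Let $U$ be the matrix element
on the light cone of $\partial^2(xO)$. This is a three-parton operator, given in
Eq.~\eqref{box}. Writing $\langle p'|(xO)|p\rangle=f+x^2f_1+\ldots$, we have
$U=\partial^2f+4(2+N)f_1$. Therefore
\begin{equation}\label{c}
c=c_G-\frac14\int_0^1\!du\,u\,(\partial^2f)(u,0),\qquad
c_G=c_K+\frac14\int_0^1\!du\,u\,U(u,0).
\end{equation}

Finally, the matrix element of the axial operator is proportional to
$\epsilon^{\sigma\alpha\beta\gamma}x_\alpha P_\beta\Delta_\gamma$. Thus
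$E^{\mu\nu}$ contributes $\chi\,(x^2B^{\mu\nu}-x^\mu e^\nu+e^\mu x^\nu)$ with some
function $\chi$, while $O^\mu$ contributes equally to $V$ and $V'$. This gives
\begin{equation}\label{chi}
w=w_G+\chi B,\qquad V-V'=2\chi e,\qquad xV=xV'=f .
\end{equation}

\paragraph{Solution.}
Insert \eqref{ansatz} in the first Ward identity. The terms $1/x^6$ cancel. At
orders $1/x^4$ and $1/x^2$ the in-plane terms and the terms proportional to $x^\nu$
must vanish separately:
\begin{subequations}\label{sys}
\begin{align}
2x_\mu w^{\mu\nu}&=\partial^\nu f-NV^\nu-V'^\nu,\label{s1}\\
2c+2xR'&=-\partial\cdot V'-2(1+N)h,\label{s2}\\
(2+N)R^\nu+R'^\nu&=-\mathcal J^\nu,\qquad
\mathcal J^\nu=\partial^\nu c+\partial_\mu w^{\mu\nu},\label{s3}\\
(3+N)d&=-\partial\cdot R'.\label{s4}
\end{align}
\end{subequations}
The second Ward identity gives the crossed equations. They are obtained by
exchanging primed and unprimed quantities, replacing $\partial$ by $\nabla$ and
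transposing $w$. In particular
$\mathcal J'^\mu=\nabla^\mu c+\nabla_\nu w^{\mu\nu}$.

With the help of \eqref{chi}, Eq.~\eqref{s1} and its partner decouple:
\begin{equation}\label{VV}
(1+N)V=\partial f-2ae,\qquad(1+N')V'=\nabla f+2a'e .
\end{equation}
To find $h$, contract \eqref{s3} with $x_\nu$, which gives
\[
Nc+\partial\cdot(wx)-\tr w+(1+N)\,xR+xR'=0 .
\]
Eliminate $xR'$ and $xR$ by \eqref{s2} and its partner, and use \eqref{chi},
\eqref{VV} and $\nabla N=N\nabla+\partial$. The result is
\begin{equation}
(1+N)(2+N')h=-2c-\tr w_G-\tfrac12\partial\cdot\nabla f-e\cdot\partial a'+e\cdot\nabla a .
\end{equation}
Each of these equations has a unique power series solution. The integration is
explained in Appendix~B and yields
\begin{align}\label{sol}
V&=\int_0^1\!du\,(\partial f)(u,0)-2e\!\int_0^1\!du\,u\,a(u,0),
\notag\\
V'&=\int_0^1\!dv\,(\nabla f)(1,v)+2e\!\int_0^1\!dv\,\bar v\,a'(1,v),
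\notag\\
\chi&=\frac i2\tri\frac{\partial f}{\partial(xP)}-\int_0^1\!du\,u\,a(u,0)
-\int_0^1\!dv\,\bar v\,a'(1,v),
\notag\\
h&=-\tri\Big[2c+\tr w_G+\tfrac12\partial\cdot\nabla f+e\cdot\partial a'-e\cdot\nabla a\Big],
\notag\\
R&=-\int_0^1\!du\,u\,\mathcal J(u,0)
+\tri\big[\bar v\,\mathcal J'(u,v)-\bar u\,\mathcal J(u,v)\big],
\notag\\
R'&=-\int_0^1\!dv\,\bar v\,\mathcal J'(1,v)
+\tri\big[u\,\mathcal J(u,v)-v\,\mathcal J'(u,v)\big],
\notag\\
d&=-\int_0^1\!dv\,\bar v^2\,(\nabla\cdot R)(1,v).
\end{align}
The first three lines are twist-three relations of the type known from
Ref.~\cite{BelM}. The last three express the twist-five and twist-six functions
$R$, $R'$ and $d$ in terms of $f$, $c_G$ and $w_G$.

\subsection{Results}

The Fourier transform of \eqref{ansatz} is elementary. With $k=q'-\ell$,
\begin{equation}
\frac1{\pi^2}\int d^4x\,\frac{e^{ikx}}{x^4}=i\ln(-k^2)+\text{const},\qquad
\frac1{\pi^2}\int d^4x\,\frac{e^{ikx}}{x^2}=-\frac{4i}{k^2},
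\end{equation}
and each factor $x^\mu$ becomes $-i\partial/\partial k_\mu$. The constant drops out
because $f(0)=0$. We get
\begin{align}\label{tensor}
\cA^{\mu\nu}=\Big\langle&-g^{\mu\nu}\Big[f\ln(-k^2)+\frac{4(h-c)}{k^2}-\frac{8d}{k^4}\Big]
+\frac{4w^{\mu\nu}}{k^2}+8k^\mu k^\nu\Big[\frac h{k^4}-\frac{4d}{k^6}\Big]
\notag\\
&-\frac{2i}{k^2}\big(k^\mu V^\nu+V'^\mu k^\nu\big)
+\frac{8i}{k^4}\big(k^\mu R^\nu+R'^\mu k^\nu\big)\Big\rangle .
\end{align}
Let a subscript $+$ denote contraction with $q'$. For $q'^2=0$,
\begin{equation}\label{k2}
k^2=2(qq')\bar F+\ell^2,\qquad
\ell^2=-\beta^2|P_\perp|^2+t\bar F\Big(\bar F+\frac\beta\xi\Big),\qquad
k_+=(qq')\bar F,
\end{equation}
and $g_\perp k=\beta P_\perp$, $g_\perp\Delta=0$. Projecting on the three
amplitudes, we arrive at the final result:
\begin{subequations}\label{amp}
\begin{align}
\cA_0&=\cB+\tfrac12|P_\perp|^2\cA_2,\qquad
\cB=\Big\langle f\ln(-k^2)+\frac{4(h-c)}{k^2}-\frac{8d}{k^4}\Big\rangle,
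\\
\cA_1&=\frac{Q}{(qq')}\Big\langle\frac{4w_{P+}-2i(\beta V_++k_+V'_P)}{k^2}
+\frac{8\beta k_+h+8i(\beta R_++k_+R'_P)}{k^4}-\frac{32\beta k_+d}{k^6}\Big\rangle,
\\
\cA_2&=\Big\langle\frac{4\omega-2i\beta(V_P+V'_P)}{k^2}
+\frac{8\beta^2h+8i\beta(R_P+R'_P)}{k^4}-\frac{32\beta^2d}{k^6}\Big\rangle .
\end{align}
\end{subequations}
The functions in \eqref{amp} are given by \eqref{c}, \eqref{chi} and \eqref{sol},
and the Feynman prescription $k^2\to k^2+i0$ is implied. No expansion in $t$ or
$m^2$ has been made.

Every operation in \eqref{sol} can be transferred from the function to the kernel.
From \eqref{uv} and \eqref{DD} we read off the rules
\begin{gather}\label{rules}
\psi(u,v):\quad\beta\to(u-v)\beta,\quad\bar F\to v+(u-v)\bar F,
\notag\\
\partial\to-i\ell,\qquad\nabla\to-i(\ell+\Delta),\qquad
(x\Delta)\to i\partial_F,\qquad(xP)\to-i\Big(\partial_\beta+\frac1{2\xi}\partial_F\Big).
\end{gather}
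Expand \eqref{amp} in $\ell^2/(qq')$ and apply \eqref{rules}, \eqref{Dxi} and
\eqref{comp}. At every power, the amplitudes then become finite sums of
$\xi$-derivatives of convolutions with the same four GPDs,
\begin{equation}\label{four}
H,\qquad G_a,\qquad G_\omega,\qquad G_{c_G}.
\end{equation}

\subsection{Real photon limit}\label{sec:IR}

We have to show that $q'^2$ may be set to zero, and to determine the behavior of
the coefficient functions at $y=\xi$, that is, at $\bar F=0$.

We say that a kernel has \emph{order at most $r$}, with $r\ge0$, if it is a finite
sum of terms $\beta^nT(F)$ with the following properties. The function $T$ is
analytic in the plane cut along $[1,\infty)$, and
$T=O(\bar F^{-r-n}\ln^p\bar F)$ at $\bar F\to0$ for some $p$. Since $\ell$ is linear
and homogeneous in $\beta$ and $\bar F$, the rules \eqref{rules} have a simple
effect on this bound.
\begin{enumerate}
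\item[(i)] A derivative $\partial$ lowers $r$ by one, and $\nabla$ does not raise
it. A factor $x$, and hence $e$, raises it by at most one.
\item[(ii)] The integral $\int_0^1du\,u^{j-1}\psi(u,0)$ rescales $\beta$ and
$\bar F$ by $u$. It converges for $r<j$ and preserves $r$.
\item[(iii)] An integral of $\psi(1,v)$ with a polynomial weight replaces $\bar F$
by $v+\bar v\bar F$ and lowers $r$ by one.
\item[(iv)] After the substitution $v=u\lambda$, the integral $\tri$ with a
polynomial weight is a combination of (ii), with $j\ge2$, and (iii). It converges
for $r<2$ and lowers $r$ by one.
\end{enumerate}
Here lowering stops at $r=0$.

Each factor $\ell^2/[(qq')\bar F]$ makes a kernel less singular. Therefore, in all
terms of the power expansion of \eqref{amp}, the orders are bounded by
\begin{equation}
f,\,V,\,V':\ 0,\qquad\qquad h,\,c,\,w,\,R,\,R':\ 1,\qquad\qquad d:\ 2 .
\end{equation}
Now go through \eqref{sol} from the bottom to the top.
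\begin{itemize}
\item By (iii), $d$ contributes to the kernel of $R$ with order at most one.
\item The integrals for $R$ and $R'$ converge. They give order at most one for
$\mathcal J$ and order zero for $\mathcal J'$. By (i), both contribute to the
kernels of $c$ and $w$ with order zero.
\item The integral for $h$ gives order zero for $f$, $c$ and $\tr w_G$, and order
at most one for $a$ and $a'$.
\item The integrals for $\chi$, $V'$ and $V$ give order zero for $f$ and order at
most one for $a$ and $a'$.
\item The second term of $c$ in \eqref{c} gives order zero for $f$.
\end{itemize}
In total, $f$ is multiplied by a kernel of order zero and the three-parton
functions by kernels of order at most one.

A small spacelike $q'^2$ shifts $\bar F$ in the denominators by
$q'^2/[2(qq')]>0$. For $F$ off the cut, the integrals above converge absolutely and
uniformly in this shift. Hence no terms $\ln q'^2$ or $1/q'^2$ arise in the
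coefficient functions.

Finally, write $\beta^nT=(\beta\partial_F)^nT^{[n]}$, where $T^{[n]}$ is an $n$-fold
primitive of $T$. For a kernel of order $r$ one has $T^{[n]}=O(\bar F^{-r})$ up to
logarithms. Use \eqref{Dxi}, and integrate by parts once in the case of
$G_f=2\partial_yH$. It follows that, at every power, all four GPDs in \eqref{four}
are convoluted with functions that have at most a simple pole, times logarithms, at
$y=\xi$.

The convolutions therefore exist if the GPDs are H\"older continuous at $y=\xi$.
The derivatives $D_\xi$ further require the convolutions to be smooth in $\xi$.
These are the conditions already needed for the kinematic corrections. For the
three-parton GPDs we assume them and do not derive them.

\subsection{Kinematic and dynamical contributions}\label{sec:kin}

Up to radial terms, the light-ray OPE of Ref.~\cite{BJM22} reads
\begin{align}\label{kin}
W_{\rm kin}^{\mu\nu}&\simeq\frac{g^{\mu\nu}}{x^4}\,\mathcal O(1,0)
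+\frac i{2x^2}\big(\Delta^\nu\partial^\mu-\Delta^\mu\partial^\nu\big)\tri\mathcal O
+\frac{g^{\mu\nu}}{x^2}\,c_{\rm kin},
\notag\\
c_{\rm kin}&=\frac14\Big(i\Delta\cdot\partial+\frac t2\Big)\int_0^1\!dv\,\mathcal O(1,v)
-\frac14\,i\Delta\cdot\partial\tri\mathcal O .
\end{align}
In these two lines $\mathcal O(u,v)$ stands for the harmonic continuation of
$f(u,v)/(u-v)$ off the light cone, and $c_{\rm kin}$ is evaluated at $x^2=0$.

The $O(x^2)$ part of $\mathcal O(1,0)$ is the second term of $c$ in \eqref{c}. The
antisymmetric term is $\chi B$, with $\chi$ from \eqref{sol} at $a=a'=0$. The OPE of
Ref.~\cite{BJM22} satisfies \eqref{ward}, so by Section~\ref{sec:ward} it is fixed
by \eqref{kin}. The kinematic approximation is thus the special case
\begin{equation}
w_G=0,\qquad c_G=c_{\rm kin}
\end{equation}
of our result. A direct comparison of the amplitudes is made in Appendix~C.

By linearity $\cA_k=\cA_k^{\rm kin}+\delta\cA_k$. The dynamical part
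$\delta\cA_k$ is given, to all powers, by \eqref{amp} with $f=0$ and with $c$
replaced by $\delta c=c_G-c_{\rm kin}$. Its leading terms involve the functions
\begin{equation}
T_0=\frac1{\bar F},\qquad T_1=-\frac{\ln\bar F}F,\qquad S=\frac{T_1-1}F .
\end{equation}
Their derivatives, denoted by a dot, obey $\dot T_1=T_0-S$,
$F\dot T_1=T_0-T_1$ and $\bar F\dot T_1=T_1-S$. The rules \eqref{rules} give the
following action on kernels:
\begin{align}
\tri:&\quad\frac1{\bar F}\to T_1,\quad\frac\beta{\bar F}\to\frac\beta2S,\quad
\frac\beta{\bar F^2}\to\beta\dot T_1,\quad\frac{\beta^2}{\bar F^2}\to\frac{\beta^2}2\dot S,
\notag\\
\int_0^1\!dv\,\bar v\,\psi(1,v):&\quad\frac1{\bar F}\to S,\quad
\frac\beta{\bar F^2}\to\beta\dot S .
\end{align}
The integral $\int_0^1du\,u\,\psi(u,0)$ leaves $1/\bar F$ and $\beta/\bar F^2$
unchanged. Further, $e_P\to-i\partial_F$ and $e_+\to-i(qq')\partial_\beta$. On
kernels that do not depend on $\beta$,
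\begin{equation}
e\cdot\partial\to\Big(\frac{t\bar F}{2\xi}+\beta P_\perp^2\Big)\partial_F,\qquad
e\cdot\nabla\to\Big(-\frac{tF}{2\xi}+\beta P_\perp^2\Big)\partial_F .
\end{equation}
Setting $k^2=2(qq')\bar F$ in \eqref{amp}, we obtain the dynamical contributions
through order $1/Q^2$:
\begin{subequations}\label{lead}
\begin{align}
\delta\cA_0&=-\frac1{(qq')}\Big\{(T_0+2T_1)*\big(2G_{\delta c}-|P_\perp|^2G_\omega\big)
\notag\\
&\hspace{2.2cm}+\Big(\frac t\xi+2|P_\perp|^2D_\xi\Big)
\big[(T_0-2T_1)*G_a+(2T_1-S)*G_{a'}\big]\Big\},
\\
\delta\cA_1&=\frac{2Q}{(qq')}\,(T_0-S)*G_{a'},
\\
\delta\cA_2&=\frac2{(qq')}\Big\{T_0*G_\omega-2D_\xi\big[T_0*G_a-S*G_{a'}\big]\Big\}.
\end{align}
\end{subequations}
The twist-three distribution that enters $\cA_1$ at order $1/Q$ also corrects the
helicity-conserving amplitude. It does so through the same operator
$t/\xi+2|P_\perp|^2D_\xi$ that appears in the kinematic
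corrections~\cite{BJM22}.

As an example of the higher orders, take the contribution of $\delta c$. In this
case \eqref{sys} is solved by $h=-2\varphi$, $R=-(2+N')\partial\varphi$,
$R'=-(2+N)\nabla\varphi$ and $d=\partial\cdot\nabla\varphi$, where
$\varphi=\tri\delta c$. The terms of order $1/Q^3$ and $1/Q^4$ are
\begin{align}\label{next}
\delta\cA_0&\ni\frac1{(qq')^2}\Big\{t\,(3-2T_1)*G_{\delta c}
+6\Big(\frac t\xi+2|P_\perp|^2D_\xi\Big)D_\xi\big[(\bar FT_1)*G_{\delta c}\big]\Big\},
\notag\\
\delta\cA_1&\ni-\frac{8Q}{(qq')^2}\,D_\xi\,(T_1*G_{\delta c}),\qquad\qquad
\delta\cA_2\ni\frac8{(qq')^2}\,D_\xi^2\,(T_1*G_{\delta c}).
\end{align}
These are twist-five and twist-six corrections, but they contain only the
distribution that is already present in \eqref{lead}.

\section{Conclusions}

We have extended the calculation of power corrections to DVCS from the descendants
of twist-two operators to all operators with at most three partons, and from
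$1/Q^4$ accuracy to all powers. Two facts make this possible. The quark propagator
has no logarithmic terms at linear order in an on-shell gluon field. The remaining
singular terms of twist five and six are radial, and radial terms are fixed by
current conservation. For a scalar target, three quark-gluon distributions in
addition to the leading-twist GPD then describe the whole power series. A model or
a lattice estimate of these functions determines the corrections at $1/Q^3$ and
beyond without further input.

The calculation is done at tree level and neglects correlations of four or more
partons, which start at twist four. Our statements about the real photon limit
concern the coefficient functions of the OPE, order by order in the power
expansion. They do not exclude additional contributions from modes collinear to the
real photon, which were analyzed at subleading power in Ref.~\cite{SS}. We have not
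attempted numerical estimates, which would need a model of the three-parton
distributions.

The operator result \eqref{result} applies to any target, so the nucleon amplitudes
can be derived from it. Equation~\eqref{tensor} holds for $q'^2\ne0$ and thus also
covers double DVCS on a scalar target.

\appendix

\section{Quark propagator and equations of motion}

In the three-parton approximation, covariant derivatives of $G$ can be replaced by
ordinary ones. The Yang--Mills equation and the Bianchi identity then give
$\slashed\partial\,\Sigma=0$. Using also $\gamma^\mu\Sigma\gamma_\mu=0$, one finds
for $x^2\neq0$
\begin{equation}
\slashed\partial\,\frac{\slashed x\,\Sigma(ux)}{x^2}
=\frac2{x^2}\,\partial_u\big[u\Sigma(ux)\big],\qquad
\slashed\partial\,\frac{\Sigma(ux)\,\slashed x}{x^2}
=-\frac{2\,\slashed x\,\Sigma(ux)\,\slashed x}{x^4}.
\end{equation}
Integrate the first relation with the weight $\bar u$, by parts, and the second with
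the weight $u$. Since $[\Sigma,\slashed x]=-4ix^\alpha G_{\alpha\beta}\gamma^\beta$,
\begin{equation}
\slashed\partial\,\frac{\mathbb G}{x^2}
=\frac g{4x^4}\int_0^1\!du\,u\,[\Sigma(ux),\slashed x]\,\slashed x
=-ig\slashed A\,\frac{\slashed x}{x^4}.
\end{equation}
Thus \eqref{prop} solves the Dirac equation to first order in $G$ without any
expansion in $x^2$. Its leading singularity is that of the free propagator. The
singular part of the propagator is fixed by these two properties.

The equations $\slashed Dq=0$ and $D^2q=\frac g2\Sigma q$, together with
$\partial\cdot A=0$ to the same accuracy, give
\begin{align}\label{box}
\partial^2(xO)={}&\frac g4\Big[\bar q(x)\Sigma(x)\slashed x\,q(0)
-\bar q(0)\slashed x\,\Sigma(x)q(x)\Big]
\notag\\
&-ig\,\partial^\mu\Big[\bar q(x)A_\mu(x)\slashed x\,q(0)
+\bar q(0)A_\mu(x)\slashed x\,q(x)\Big],
\end{align}
where $A_\mu(x)$ is the line integral of the field strength given in Section~2.1.
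This is an identity of the type derived in Ref.~\cite{BB}.

\section{Integration along the light ray}

Consider $\psi(z_1,z_2)$ as defined in \eqref{uv}, and let $z=z_1-z_2$. In these
variables $N=z\partial_1$ and $N'=-z\partial_2$. Hence
\begin{gather}
(j+N)^{-1}\psi=\int_0^1\!du\,u^{j-1}\psi(u,0),\qquad
(j+N')^{-1}\psi=\int_0^1\!dv\,\bar v^{j-1}\psi(1,v),
\notag\\
z^j\,(j-1+N)(j+N')\psi=-z^2\,\partial_1\partial_2\big(z^j\psi\big).\label{EPD}
\end{gather}
The first line gives $V$, $V'$ and $d$ in \eqref{sol}. The second line with $j=2$
gives $h$.

\paragraph{The tensor $\Theta$.}
For $j=4$, Eqs.~\eqref{ode} become
\begin{equation}
\Big(-\partial_1\partial_2-\frac\kappa{z^2}\Big)z^4\Theta=z^2\,\widehat W,
\end{equation}
with $\kappa=0$ for the symmetric and $\kappa=2$ for the antisymmetric part. This is
an Euler--Poisson--Darboux equation, and Riemann's method applies. The integral
\begin{equation}
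z^4\Theta=\int_{z_2}^{z_1}\!du\int_{z_2}^u\!dv\,\varrho\,(u-v)^2\,\widehat W(u,v)
\end{equation}
is a solution if $\varrho=1$ at $u=z_1$ and at $v=z_2$, and if
$-\partial_1\partial_2\varrho=\kappa\varrho/z^2$. These conditions are satisfied by
\begin{equation}
\varrho=1\quad(\kappa=0),\qquad\qquad
\varrho=1+\frac{2(z_1-u)(v-z_2)}{z\,(u-v)}\quad(\kappa=2).
\end{equation}
Setting $z_1=1$ and $z_2=0$ we obtain \eqref{Theta}.

To examine convergence, put $s=u-v$ and $\eta=(u+v)/2$. By crossing symmetry, at
fixed $\eta$ the function $\widehat W_S$ is even in $s$ and $\widehat W_A$ is odd.
They start at most as $s^{-2}$ and $s^{-3}$. The weights are $s^2$ and
$s\,(2\eta\bar\eta+s^2/2)$. The integrand therefore contains only even powers of
$s$, and the only divergent term is $s^{-2}$. Multiply $\widehat W(u,v)$ by
$s^\epsilon$. The above argument holds for large $\epsilon$, and the continuation to
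$\epsilon=0$ meets no pole. This defines the finite part in \eqref{Theta}.

\paragraph{The vectors $R$ and $R'$.}
In terms of $\rho=z^2R$ and $\rho'=z^2R'$, Eq.~\eqref{s3} and its partner read
\begin{equation}
\partial_1\rho+\frac{\rho'}z=-z\mathcal J,\qquad
-\partial_2\rho'+\frac\rho z=-z\mathcal J' .
\end{equation}
Differentiation shows that they are solved by
\begin{align}
\rho&=-\int_{z_2}^{z_1}\!du\,(u-z_2)\mathcal J(u,z_2)
+\frac1z\int_{z_2}^{z_1}\!du\int_{z_2}^u\!dv\,
\big[(z_1-v)\mathcal J'-(z_1-u)\mathcal J\big](u,v),
\notag\\
\rho'&=-\int_{z_2}^{z_1}\!dv\,(z_1-v)\mathcal J'(z_1,v)
+\frac1z\int_{z_2}^{z_1}\!du\int_{z_2}^u\!dv\,
\big[(u-z_2)\mathcal J-(v-z_2)\mathcal J'\big](u,v).
\end{align}
The power series solution is unique, because the lowest term of a homogeneous
solution would have a degree $n\ge0$ with $(n+2)^2=1$.

\paragraph{The function $\chi$.}
Let $\Psi=\tri f(u,v)/(u-v)$. Rescaling $x$ shows that the contributions of $f$ to
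$V$ and $V'$ are $\partial(1+N')\Psi$ and $\nabla(1+N)\Psi$. Their difference is
\begin{equation}
i\big[\Delta\,N\Psi-(x\Delta)\,\partial\Psi\big]=ie\,\frac{\partial\Psi}{\partial(xP)} .
\end{equation}
Together with $V-V'=2\chi e$, this gives the third line of \eqref{sol}.

\section{Comparison with the kinematic amplitudes}

As a check of \eqref{sol} and \eqref{amp}, we recover the target mass correction to
$\cB$ from the input $w_G=0$, $c_G=c_{\rm kin}$. Put formally $t=0$, so that
$\ell^2=\beta^2P_\perp^2$ and $\Delta\cdot\ell=0$. For a kernel $\mathcal K$ that is
a function of $\bar F$, Eqs.~\eqref{c} and \eqref{kin} give
\begin{gather}
\langle c\,\mathcal K\rangle=\frac{P_\perp^2}2\iint d\beta\,d\alpha\,\Phi\,\beta^2
\Big(I_1+\frac12I_2\Big),
\notag\\
I_1=\int_0^1\!du\,u\,\mathcal K(u\bar F),\qquad
I_2=\int_0^1\!d\lambda\,\lambda\int_0^1\!du\,u^2\,\mathcal K'\big(u(1-\lambda F)\big),
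\end{gather}
where $\mathcal K'$ is the derivative with respect to the argument. At first order
in $1/(qq')$, the expressions for $h$ and $\cB$ lead to
\begin{equation}
\cB^{(1)}=\frac{P_\perp^2}{(qq')}\iint d\beta\,d\alpha\,\Phi\,\beta^2
\Big(\mathcal K-I_1-\frac12I_2\Big),\qquad\mathcal K=T_0+2T_1 .
\end{equation}
With $\Lambda=\zeta_2-\Li_2(F)$, the integrals are
\begin{equation}
I_1=\frac{2\Lambda+2\bar F\ln\bar F-\bar F}{\bar F^2},\qquad
I_2=\frac1{F\bar F}+\frac{(3\bar F-2)\ln\bar F}{\bar FF^2}-\frac{2\Lambda}{\bar F^2}.
\end{equation}
Therefore
\begin{equation}
\mathcal K-I_1-\frac12I_2
=\partial_F\Big[\frac{\Li_2(F)-\zeta_2}{\bar F}+\Big(\frac1{2F}-2\Big)\ln\bar F\Big].
\end{equation}
The function in brackets is $T_3+\widetilde T_1$ in the notation of
Ref.~\cite{BJM22}. This is precisely the combination
$\cA_0-\frac12|P_\perp|^2\cA_2$ of the double distribution formulas in that paper.

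The next order tests the twist-five and twist-six functions $R$, $R'$ and $d$. We
have compared the kernels that multiply $\Phi\beta^4/(qq')^2$ at $t=0$ and at the
point $F=0$. Using $\int_0^1dF\,\bar F^3\dot S=10-6\zeta_2$, Eq.~\eqref{amp} gives
\begin{equation}
\cA_2:\quad P_\perp^2\Big(3\zeta_2-\frac{61}{12}\Big),\qquad\qquad
\cB:\quad P_\perp^4\Big(\frac{77}{16}-3\zeta_2\Big).
\end{equation}
These agree with the kernels $-\frac12P_\perp^2\,\partial_F^3T_2$ and
$-\frac14P_\perp^4\,\partial_F^3(T_2+T_5)$ of Ref.~\cite{BJM22} at the same point.

\end{document}
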